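\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\od}{{\rm od}}
\newcommand{\ev}{{\rm ev}}

\title{Sonoluminescence and a bound on the vacuum excitation by a shock wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We bound the total number of photons that a slowly changing nondispersive
medium creates from the vacuum. The bound holds for the full Maxwell equations,
for any shape and any dielectric contrast. It has explicit constants, contains
no cut-off, and is optimal up to a constant factor. For a spherical shock of
thickness 2 nm which crosses a bubble of radius 0.5 $\mu$m inwards and outwards
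at speeds up to $2\cdot10^4$ m/s, it allows fewer than 0.1 photons. A sharp
self-similar front which collapses by a power law creates at most a constant
times $(v_{max}/c)^4$ photons, whatever the compression ratio.
\end{abstract}

A gas bubble held in water by a sound field can emit a flash of about $10^6$
photons in every acoustic period~\cite{Gai,Bar}. The flash comes at the end of
the collapse, when the bubble radius is about 0.5 $\mu$m. Schwinger~\cite{Sch}
proposed that these photons are created from the vacuum by a change of the
dielectric constant. If it jumps from 1 to $\varepsilon$ at one instant
throughout a volume $V$, the number of photons of one polarization is
\begin{equation}\label{schw}
N=V\int\frac{(\sqrt\varepsilon-1)^2}{4\sqrt\varepsilon}\,\frac{d^3k}{(2\pi)^3},
\end{equation}
and the integral has to be cut off. Stepanovsky and Sergeeva~\cite{SS} pointed
out that a converging shock does produce a jump of $\varepsilon$, through the
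Clausius--Mossotti formula, and took this as support for the mechanism. They
did not calculate the emission of the shock, and (\ref{schw}) does not apply to
a jump that travels with finite speed.

The emission of a moving bubble wall has been calculated in lowest-order
perturbation theory~\cite{Eb,SPS}. Liberati et al.~\cite{Lib} treated a
homogeneous medium and a suddenly changing sphere, and found that extremely
short times are required. They, and also Milton~\cite{Mil}, left open the
possibility that a shock supplies such times. Perturbation theory does not
settle this, because the contrast is not small and parametric amplification is
not controlled. Nonperturbative bounds are known for a single
oscillator~\cite{Vis}. For a scalar field in a smooth, compactly supported
perturbation of the metric, the particle number is known to be
finite~\cite{Wald}. The task of the present paper is to bound the photon number
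explicitly for an inhomogeneous three-dimensional medium, with no smoothness in
space, and to apply the bound to the shock. We use the known idea of adiabatic
vacua~\cite{Par,BGH} in Riccati form (see~\cite{DD}). What is new is an
estimate of the remainder, summed over all modes, which does not depend on a
cut-off or on a spectral gap.

Let $\psi=({\bf D},{\bf B})$ and $({\bf E},{\bf H})=M({\bf x},t)\psi$. Maxwell's
equations are
\begin{equation}\label{max}
i\dot\psi=cJM\psi,\qquad J({\bf E},{\bf H})=i(\curl{\bf H},-\curl{\bf E}),
\qquad \dv{\bf D}=\dv{\bf B}=0 .
\end{equation}
The real symmetric $6\times6$ matrix $M$ is measurable in ${\bf x}$, satisfies
$0<m_-\le M\le m_+$, and equals $M_\infty={\rm diag}(1/\varepsilon_\infty,1)$
outside a fixed ball. It is a $C^3$ function of $t$ with values in $L^\infty$,
constant for $t\le0$ and for $t\ge T$. At each time $A=JM$ is self-adjoint,
with no kernel, on divergence-free fields with the energy norm
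$\langle\psi,M\psi\rangle^{1/2}$. If $U$ is the evolution from $0$ to $T$ and
$\theta$ is the step function, the mean number of photons created from the
initial vacuum is
\begin{equation}\label{beta}
N=\Tr\beta^*\beta,\qquad
\beta=|A_T|^{-1/2}\theta(A_T)\,U\,\theta(-A_0)|A_0|^{1/2}.
\end{equation}

We describe the place of the change by a weight $0\le h({\bf x},t)\le1$,
supported in the ball, and its rate by bounded functions $\mu_n(t)$, $n=1,2,3$.
Either of the following choices may be used, the second when
$M={\rm diag}(1/\varepsilon,1)$:
\begin{align}
|M^{-1/2}(\partial_t^nM)M^{-1/2}|&\le\mu_nh, &
\Theta\psi&=h^{1/2}M^{1/2}\psi;\label{a}\\
\varepsilon\,|\partial_t^n\varepsilon^{-1}|&\le2\mu_nh, &
\Theta\psi&=(h/\varepsilon)^{1/2}{\bf D}.\label{b}
\end{align}
Regard $\Theta A^{-1}$ as a map from the energy space to $L^2$, and define the
length $b(t)=(\Tr|\Theta A^{-1}|^4)^{1/4}$. It is determined by the static
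response of the medium frozen at time $t$. Our main result is the following.

{\it If $\sup b\mu_1<c/4$ and $\sup b^2\mu_2<c^2/4$, then
\begin{equation}\label{main}
\arsinh\sqrt N\le\frac1{c^2}\int_0^Tb^2
\Big(\frac{\mu_3}7+6\mu_1\mu_2+30\mu_1^3\Big)dt .
\end{equation}
If at time $t$ both $h$ and $M-M_\infty$ vanish outside a ball of radius $R$,
then
\begin{equation}\label{ball}
b^2\le\frac{\sqrt3\,\kappa^2R^2}{2m_-},\qquad
\kappa=\sup|M^{1/2}M_\infty^{-1}|+\sup|M^{-1/2}(M-M_\infty)M_\infty^{-1}| .
\end{equation}
In the case (\ref{b}), if $\varepsilon$ and $h$ are spherically symmetric and
$1\le\varepsilon\le2$, then also
\begin{equation}\label{rad}
b^4\le38\,I_1^2\Big(4+\ln_+\frac{I_\infty}{I_1}\Big),\qquad
I_1=\int_0^\infty h\,r\,dr,\quad I_\infty=\sup h\,r^2 .
\end{equation}}
Here $\ln_+=\max(\ln,0)$. The bound (\ref{rad}) is the one suited to a thin
front. In the derivations we put $c=1$.

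We first prove (\ref{main}) with a cut-off. Let $P$ project on divergence-free
fields with $1/K\le|{\bf k}|\le K$, and replace $M$ in (\ref{max}) by
$M_P=PMP$. Then $A=JM_P$ is bounded and boundedly invertible on the range of
$P$. Until the cut-off is removed, $b$ and $N$ refer to this $A$.

Write $\psi=F(t)z$, where $z$ consists of the positive and negative frequency
amplitudes. Thus $F$ is invertible and
\begin{equation}\label{frame}
F^*J^{-1}F=\Sigma={\rm diag}(1,-1),\qquad F^*MF=\Omega,\qquad[\Omega,\Sigma]=0 .
\end{equation}
Call an operator even if it commutes with $\Sigma$, and odd if it anticommutes.
Put
\[
\sigma Z=\{\Omega,Z\},\quad V_n=F^*(\partial_t^nM)F,\quad
V=V_1^\od,\quad W=V_1^\ev,\quad G=\sigma^{-1}V .
\]
The spectral theorem gives $F(0)$, and we continue it by $\dot F=-FG$, with
$\Omega$ understood as the even part of $F^*MF$. This preserves (\ref{frame}),
because $G$ is odd and self-adjoint, and the odd part of $F^*MF$ has derivative
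$V-\sigma G=0$. The solution exists for all $t$, since $\Omega$ is unitarily
equivalent to $|A|$ and $m_-F^*F\le\Omega$. We obtain
\begin{equation}\label{alg}
\dot z=(-i\Sigma\Omega+G)z,\qquad\dot\Omega=W,\qquad
\dot V_n=V_{n+1}-\{G,V_n\}.
\end{equation}
For an even or odd operator, $\|Z\|_s$ will denote the larger of the Schatten
norms $(\Tr|\cdot|^s)^{1/s}$ of its two blocks, and $\|Z\|$ the operator norm.
These norms decrease with $s$ and obey H\"older's inequality.

Photons are created by the odd term $G$. To remove most of it, introduce the odd
self-adjoint operators
\[
p=\sigma^{-1}G,\qquad q=\sigma^{-1}\dot p,\qquad\zeta=-i\Sigma p+q .
\]
We shall see that $\|\zeta\|<1/6$. Put $\Gamma=(1-\zeta^2)^{-1/2}$ and
$z=(1+\zeta)\Gamma z'$. This substitution preserves the form $\Sigma$, and its
inverse is $\Gamma(1-\zeta)$. It is the identity at $t=0$ and $t=T$, where
$\dot M=\ddot M=0$. The generator of the evolution of $z'$ has an
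anti-Hermitian even part, since it preserves $\Sigma$. Its odd part is
$\Gamma\Delta\Gamma$, where
\[
\Delta=G-i\Sigma\sigma\zeta-\dot\zeta-\zeta G\zeta=-\dot q-\zeta G\zeta .
\]
Let $\beta(t)$ and $\alpha(t)$ be the $+-$ and $--$ blocks of this evolution.
Then $\alpha^*\alpha=1+\beta^*\beta$, and $\beta(T)$ equals (\ref{beta}) up to
unitary factors. The even part generates a unitary evolution, so Duhamel's
formula gives
\[
\|\beta(t)\|_2\le\int_0^t\|\Gamma\Delta\Gamma\|_2\,(1+\|\beta\|_2^2)^{1/2}dt'.
\]
Comparison with the corresponding equation yields
\begin{equation}\label{defect}
\arsinh\sqrt N\le\int_0^T
\frac{\|\dot q\|_2+\|\zeta G\zeta\|_2}{1-\|\zeta\|^2}\,dt .
\end{equation}

To estimate the integrand we use the notation
\begin{gather*}
Z^\sharp=\Omega^{-1/2}Z\Omega^{-1/2},\qquad
\|Z\|_*=\|\Omega^{-1}Z\Omega^{-1}\|_2,\\
\cL Z=\Omega\,\sigma^{-1}Z,\qquad\cR Z=(\sigma^{-1}Z)\Omega,\qquad
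\cS Z=\Omega^{1/2}(\sigma^{-1}Z)\Omega^{1/2}.
\end{gather*}
In the spectral representation of $\Omega$, these three maps multiply the matrix
elements by $\omega$, $\omega'$ and $\sqrt{\omega\omega'}$, each divided by
$\omega+\omega'$. Hence $\cL+\cR=1$ and $\cL^2=\cL-\cS^2$. The formula
$\cS Z=\int\Omega^{iy}Z\Omega^{-iy}dy/(2\cosh\pi y)$ shows that $\cS$ has norm
at most $1/2$ in all our norms. In the norm $\|\cdot\|_2$ any multiplier is
bounded by its supremum. For the multiplier
$\omega^s\omega'^{\,t}/(\omega+\omega')^{s+t}$, which we call $(s,t)$, the
supremum is $s^st^t/(s+t)^{s+t}$. We need the following bounds:
\[
\begin{array}{c|cccccc}
(s,t)&(\frac12,\frac12)&(1,1)&(\frac32,\frac32)&(2,1)&
(\frac12,\frac32),\,(\frac32,\frac12)&(\frac12,\frac52)\\[2pt]\hline
\mbox{bound}&1/2&1/4&1/8&4/27&1/3&0.26
\end{array}
\]
In particular $\|\sigma^{-3}Z\|_2\le\|Z^\sharp\|_*/8$.

Let $X_n$ be the even or the odd part of $V_n^\sharp$. Then
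\begin{equation}\label{basic}
\begin{gathered}
\|X_n\|\le\mu_n,\qquad\|X_n\Omega^{-1}\|_4\le\mu_nb,\qquad
\|X_n\|_*\le\mu_nb^2,\\
\|\sigma^{-1}X_n\|_4\le\tfrac12\mu_nb,\qquad
\|(\cL X_n)\Omega^{-1}\|_4\le\tfrac32\mu_nb ,
\end{gathered}
\end{equation}
and the same bounds hold for the adjoints. To prove this, let $\Theta_\pm$ be
the two components of $\Theta F\Omega^{-1/2}$. They satisfy
$\|\Theta_\pm\|\le1$ and $\|\Theta_\pm\Omega^{-1}\|_4\le b$, and therefore
$\|\Theta_\pm\Omega^{-1/2}\|_8^2=\|\Theta_\pm\Omega^{-1}\Theta_\pm^*\|_4\le b$.
In the case (\ref{a}) each block of $X_n$ is $\Theta_i^*Z\Theta_j$ with
$\|Z\|\le\mu_n$. H\"older's inequality and the identity
$\sigma^{-1}X_n=\cS X_n^\sharp$ give the first four bounds. The last follows
from $(\cL X_n)\Omega^{-1}=X_n\Omega^{-1}-\sigma^{-1}X_n$. In the case (\ref{b})
we have $\|Z\|\le2\mu_n$. But the reflection ${\bf B}\to-{\bf B}$ reverses $A$
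and leaves $\Theta$ unchanged, so
$\Theta_+f(\Omega)\Theta_+^*=\Theta_-f(\Omega)\Theta_-^*$ for every $f$. The
bounds on $\Theta_\pm$ then improve by $1/\sqrt2$, which compensates the
factor 2.

Differentiating $\sigma G=V$, $\sigma p=G$ and $\sigma q=\dot p$ with the help
of (\ref{alg}), we find
\begin{align}
\sigma\dot G&=Q=V_2^\od-2\{G,W\},\qquad
\sigma^2\dot p=Q'=Q-\sigma\{W,p\},\notag\\
\sigma\ddot G&=V_3^\od-3\{G,V_2^\ev\}-3\{\dot G,W\}+2\{G,\{G,V\}\},\label{G2}\\
\dot q&=\sigma^{-2}\ddot G-2\sigma^{-2}\{W,\dot p\}-\sigma^{-1}\{W,q\}
-\sigma^{-2}\{\dot W,p\}.\label{q1}
\end{align}
Each anticommutator is a product plus its adjoint, so it suffices to estimate
one of the two products. Write $X=V^\sharp$ and $Y=W^\sharp$. For any $Z$ we
have $\{G,Z\}^\sharp=(\cR X)Z^\sharp+Z^\sharp\cL X$. By (\ref{basic}) this has
$*$-norm at most $3\mu_1\mu_nb^2$ when $Z^\sharp=X_n$. Next,
\[
(\sigma(Wp))^\sharp=Y\cS^2X+\Omega Y(\cS^2X)\Omega^{-1}.
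\]
The first term has $*$-norm at most $\mu_1^2b^2/4$. The second has $*$-norm at
most $\mu_1^2b^2$, because
$(\cS^2X)\Omega^{-2}=\cL^2(\Omega^{-1}X\Omega^{-1})$. Thus
\begin{equation}\label{Q}
\|Q^\sharp\|_*\le(\mu_2+6\mu_1^2)b^2,\qquad
\|Q'^\sharp\|_*\le(\mu_2+8.5\mu_1^2)b^2 .
\end{equation}

Consider the first term of (\ref{q1}). The maps $\cL$ and $\cR$ are not bounded
in the operator norm uniformly in $K$, so they must not act on the middle factor
of a triple product. Two cancellations in (\ref{G2}) ensure this. First,
\begin{gather*}
\{\dot G,W\}^\sharp=\{Q^\sharp,Y\}-(\cL Q^\sharp)Y-Y\cR Q^\sharp,\\
\{Q^\sharp,Y\}=\{(V_2^\od)^\sharp,Y\}-2(\cR X)Y^2-2YXY-2Y^2\cL X,
\end{gather*}
where $Y(\cL X)Y$ and $Y(\cR X)Y$ have combined into $YXY$. The second line has
$*$-norm at most $(2\mu_1\mu_2+8\mu_1^3)b^2$. Also
$\cR Q^\sharp=\cL(\Omega^{-1}Q^\sharp\Omega^{-1})\,\Omega^2$, so the multiplier
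$(\frac12,\frac52)$ gives
\[
\|\sigma^{-3}(\Omega^{1/2}Y(\cR Q^\sharp)\Omega^{1/2})\|_2
\le0.26\,\mu_1\|Q^\sharp\|_* .
\]
Secondly, $V=\sigma G$ implies $\{G,\{G,V\}\}=\sigma(G^3)+3GVG$. Since
$G=\cS X$, we have $\|\sigma^{-2}(G^3)\|_2\le\|G^3\|_*/4\le\mu_1^3b^2/32$. The
operator $(GVG)^\sharp=(\cR X)X\cL X$ has $*$-norm at most $9\mu_1^3b^2/4$.
Adding these contributions gives
\begin{align}
b^{-2}\|\sigma^{-2}\ddot G\|_2&\le
\tfrac18\big[\mu_3+9\mu_1\mu_2+3(2\mu_1\mu_2+8\mu_1^3)+\tfrac{27}2\mu_1^3\big]
\notag\\
&\quad+1.56\,\mu_1(\mu_2+6\mu_1^2)+\tfrac1{16}\mu_1^3\notag\\
&=\tfrac18\mu_3+3.435\,\mu_1\mu_2+14.11\,\mu_1^3 .\label{t1}
\end{align}

For the second and third terms of (\ref{q1}), put
$u=\Omega^{-1}Q'^\sharp\Omega^{-1}$. Then
\[
W\dot p=\Omega^{1/2}Y(\cL^2u)\Omega^{3/2},\qquad
Wq=\Omega^{1/2}Y(\cL^2\cR u)\Omega^{1/2}.
\]
By the multipliers $(\frac12,\frac32)$, $(\frac12,\frac12)$ and $(2,1)$, the two
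terms together have norm at most
\begin{equation}\label{t2}
\big(\tfrac43+\tfrac4{27}\big)\mu_1\|u\|_2
\le(1.482\,\mu_1\mu_2+12.6\,\mu_1^3)b^2 .
\end{equation}
For the last term write $\dot W^\sharp=Y_0+X\cR X$, where
$Y_0=(V_2^\ev)^\sharp-(\cR X)X-X^2$. Then
\[
\dot Wp=\Omega^{3/2}\big[\Omega^{-1}Y_0\,(\cS^2X)\Omega^{-1}\big]\Omega^{1/2}
+\Omega^{1/2}\big[X(\sigma^{-1}X)(\cL^2X)\Omega^{-1}\big]\Omega^{3/2}.
\]
By (\ref{basic}) and $\cL^2=\cL-\cS^2$, the brackets have 2-norms at most
$\frac14\mu_1(\mu_2+\frac52\mu_1^2)b^2$ and $\frac78\mu_1^3b^2$. Hence
\begin{equation}\label{t3}
\|\sigma^{-2}\{\dot W,p\}\|_2\le\big(\tfrac16\mu_1\mu_2+\mu_1^3\big)b^2 .
\end{equation}
The estimates (\ref{t1})--(\ref{t3}) give
$\|\dot q\|_2\le(\mu_3/8+5.1\mu_1\mu_2+27.8\mu_1^3)b^2$.

Finally, the hypotheses on $b\mu_1$ and $b^2\mu_2$ imply
\[
\|p\|_4=\|\cS\sigma^{-1}X\|_4\le\frac{\mu_1b}4\le\frac1{16},\qquad
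\|q\|_2\le\frac{(\mu_2+8.5\mu_1^2)b^2}8<0.1 .
\]
So $\|\zeta\|<1/6$. Since $\|G\|\le\mu_1/2$, we also have
\[
\|\zeta G\zeta\|_2\le\mu_1(\|p\|_4^2+\|q\|_4^2)
\le(0.02\,\mu_1\mu_2+0.2\,\mu_1^3)b^2 .
\]
The denominator in (\ref{defect}) is at least $35/36$, and (\ref{main}) follows
for the theory with a cut-off.

We now prove (\ref{ball}) and remove the cut-off. Let $\chi$ be the indicator of
the ball, and extend $M_P^{-1}$ by zero outside the range of $P$. The identity
$M_P^{-1}=[1-M_P^{-1}(M-M_\infty)]M_\infty^{-1}P$ shows that $b$ is the Schatten
4-norm in $L^2$ of
\begin{equation}\label{fact}
\Theta\,[1-M_P^{-1}(M-M_\infty)]M_\infty^{-1}\cdot\chi J^{-1}\cdot M_P^{-1/2}.
\end{equation}
This holds for $K=\infty$ as well. The first factor has norm at most $\kappa$,
because $M^{1/2}M_P^{-1}M^{1/2}$ is an orthogonal projection. The last has norm
at most $m_-^{-1/2}$. On each of the two divergence-free fields, $J^{-2}$ has
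the kernel $(\delta_{ij}+n_in_j)/(8\pi|{\bf x}-{\bf y}|)$, where ${\bf n}$ is
the direction of ${\bf x}-{\bf y}$. The double integral of
$|{\bf x}-{\bf y}|^{-2}$ over the ball is $4\pi^2R^4$. Hence
$\Tr|\chi J^{-1}|^4=3R^4/4$, which proves (\ref{ball}).

As $K\to\infty$, the operators $M_P$, their Galerkin inverses $M_P^{-1}$ and the
square roots of both converge strongly. The middle factor of (\ref{fact}) is
fixed and has finite 4-norm, so the product converges in that norm. The
convergence is uniform in $t$, since the outer factors are equicontinuous in
$t$. Thus the hypotheses of (\ref{main}) hold for large $K$, and its right side
converges.

For $K=\infty$ the adjoint of (\ref{max}) is $i\dot\phi=M_PJ\phi$. Its
generators have a common domain, are $C^1$ in $t$, and are self-adjoint for
equivalent norms that are $C^1$ in $t$. By Kato's theorem~\cite{Kato} it has a
propagator preserving that domain. By duality, (\ref{max}) has unique weak
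solutions. The energy estimate bounds the cut-off solutions uniformly in $K$,
and testing against band-limited fields shows that their weak limit points solve
(\ref{max}). So the cut-off evolutions converge weakly to $U$.

The operators $M_P^{1/2}JM_P^{1/2}$, which represent $A$ in $L^2$, converge in
the strong resolvent sense. Indeed, for band-limited divergence-free $\phi$ they
map $M_P^{-1/2}\phi$ to $M_P^{1/2}J\phi$. Both vectors converge, and the limits
of the first form a core. Hence $g(A_T)\beta g(-A_0)$ converges weakly for every
continuous $0\le g\le1$ with compact support in $(0,\infty)$. The
Hilbert--Schmidt norm is weakly lower semicontinuous. Letting $g$ increase to 1,
we get $N\le\liminf N_K$. This completes the proof of (\ref{main}).

The bound (\ref{main}) cannot be improved by a factor that vanishes for slow
changes. Take $1/\varepsilon=1+af(t)\chi({\bf x})$. Let $f$ be the compactly
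supported quadratic spline with
$f'''=\tau^{-2}\sum_{j=0}^3(-1)^j\binom3j\delta(t-j\tau)$, convolved with a
smooth nonnegative bump of unit mass and width $R/10$. For small $a$ the right
side of (\ref{main}) is at most ${\rm const}\cdot aR^2/\tau^2$. By Duhamel's
formula the matrix elements of $\beta/a$ tend to their first-order values, so
(compare~\cite{SPS})
\[
\liminf_{a\to0}\frac N{a^2}\ge\sum_{\rm pol}\int\frac{d^3k\,d^3k'}{4(2\pi)^6}\,
kk'\,|{\bf e}\cdot{\bf e}'|^2\,|\hat\chi({\bf k}+{\bf k}')|^2\,|\hat f(k+k')|^2 .
\]
For $s\le4/R$ we have $|\hat f(s)|\ge0.9\,|2\sin(s\tau/2)|^3/(\tau^2s^3)$. The
region $1\le kR,\,k'R\le2$ therefore contributes at least a positive constant
times $(R/\tau)^4$ for all large $\tau/R$. In this example the two sides of
(\ref{main}) are of the same order.

We turn to the spherical bubble and prove (\ref{rad}). In the case (\ref{b}),
$b^4=\Tr|{\cal T}|^4$, where ${\cal T}$ maps $\curl{\bf E}$ to
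$(h\varepsilon)^{1/2}{\bf E}$ under the constraint
$\dv(\varepsilon{\bf E})=0$. It splits into TM and TE parts ${\cal T}_l$ of
multiplicity $2l+1$, $l\ge1$. Put $\lambda=l(l+1)$. In a TM field let the
tangential amplitude of ${\bf E}$ be $e(r)/r$, the radial amplitude
$\sqrt\lambda\,d(r)/(\varepsilon r^2)$, and the amplitude of its curl $f(r)/r$.
Then
\[
d'=\varepsilon e,\qquad e'=\frac{\lambda d}{\varepsilon r^2}+f,\qquad
\|{\cal T}_lf\|^2=\int h\Big(\varepsilon|e|^2+
\frac{\lambda|d|^2}{\varepsilon r^2}\Big)dr,
\]
and $\|f\|^2=\int|f|^2dr$. For $f=0$ the ratio $y=re/d$ satisfies
\[
ry'=-\varepsilon\Big(y-\frac{l+1}\varepsilon\Big)\Big(y+\frac l\varepsilon\Big).
\]
The interval $[(l+1)/2,\,l+1]$ is invariant for increasing $r$, and
$[-l,\,-l/2]$ for decreasing $r$. Sending the starting point to $0$ or to
$\infty$, we obtain positive solutions $d_<$ and $d_>$ whose ratios $y_<$ and
$y_>$ stay in these intervals.

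Put $\xi=\varepsilon|y|=r|d'|/d$. The convex function $\lambda/\xi$ lies above
its tangents at $\xi=l+1$ and at $\xi=l$. Therefore
\begin{align*}
r(\ln y_<)'&=1+\lambda/\xi-\xi\ge-\tfrac{2l+1}{l+1}(\xi-l-1),\\
r(\ln|y_>|)'&=1-\lambda/\xi+\xi\le\tfrac{2l+1}{l}(\xi-l).
\end{align*}
Each $|y|$ varies by at most a factor 2, so integration gives
\[
\frac{d_<(r)}{d_<(r_0)}\le2^{2/3}\Big(\frac r{r_0}\Big)^{l+1}\ \ (r<r_0),\qquad
\frac{d_>(r)}{d_>(r_0)}\le2^{1/2}\Big(\frac{r_0}r\Big)^{l}\ \ (r>r_0).
\]
The Wronskian $d_<d_>(y_<-y_>)/r$ is constant. By variation of constants, the
squared kernel of ${\cal T}_l$ from $r$ to $r_0>r$ is
\[
\Big[h\,\frac{\varepsilon y_>^2+\lambda/\varepsilon}{(y_<-y_>)^2}\Big]_{r_0}
\frac{d_<(r)^2}{d_<(r_0)^2},
\]
and for $r_0<r$ the indices are exchanged. The ratios of $\sqrt\lambda$, $|y_>|$
and $y_<$ to $y_<-y_>$ are at most $1$, $2/3$ and $4/5$. For
$1\le\varepsilon\le2$, both $2^{4/3}(4\varepsilon/9+1/\varepsilon)$ and
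$2(16\varepsilon/25+1/\varepsilon)$ are less than 3.7. So the squared kernel is
at most $3.7\,h(r_0)\,g_l(r/r_0)^2$, where $g_l(s)=\min(s^{l+1},s^{-l})$.

Put $s_l=\int_0^\infty g_l^2\,ds=1/(2l+3)+1/(2l-1)$. By Minkowski's inequality
the operator with kernel $g_l(r/r_0)/r_0$ has norm at most
$\int_0^\infty g_l\,s^{-1/2}ds=2s_l$. Hence
\begin{equation}\label{Tl}
\Tr|{\cal T}_l|^2\le3.7\,s_lI_1,\qquad
\|{\cal T}_l\|^2\le3.7\cdot4s_l^2I_\infty .
\end{equation}
For a TE field, ${\cal T}_l{\cal T}_l^*$ is the operator
$(-\partial_r^2+\lambda/r^2)^{-1}$ multiplied on both sides by
$(h\varepsilon)^{1/2}$. The Green function equals $r/(2l+1)$ on the diagonal,
and $-\partial_r^2+\lambda/r^2\ge(l+\frac12)^2/r^2$ by Hardy's inequality. So
(\ref{Tl}) holds with 1 in place of 3.7. Summing over all parts,
\[
b^4\le(3.7^2+1)\,I_1^2\sum_{l\ge1}(2l+1)s_l^2\min(1,\,4s_lI_\infty/I_1).
\]
The term $l=1$ is at most 4.32. For $l\ge2$ we have $s_l\le1/l$, and comparison
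with an integral bounds the other terms by $2.5\,[1+\ln_+(4I_\infty/I_1)]$. This
proves (\ref{rad}).

Now consider the shock. In the solution of Wu and Roberts~\cite{Wu}, as quoted
in~\cite{SS}, the gas density reaches 794 kg\,m$^{-3}$ and the speed reaches
about $2\cdot10^4$ m\,s$^{-1}$. For air at this density the Clausius--Mossotti
formula gives $\varepsilon\approx1.4$. The optical value for water is 1.8, so
$1\le\varepsilon\le2$. We describe a flow with fronts of full thickness $\delta$
and characteristic speed $v(t)$ by the assumption
\begin{equation}\label{hyp}
\varepsilon\,|\partial_t^n\varepsilon^{-1}|\le c_n(v/\delta)^nh,\qquad
(c_1,c_2,c_3)=(1,4,25).
\end{equation}
Here $h=1$ on a set of radii $r\le R$ of total length at most $2\delta$, which
contains the shock and the wall. Elsewhere in $r\le R$ we take $h=\delta/R$,
which allows for the compression in the bulk, and $h=0$ outside. The set may
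depend on time in any way, so focusing, reflection and collision with the wall
are included.

To see the size of the constants $c_n$, let $1/\varepsilon$ pass from 1 to
$1/1.4$ along the profile $35s^4-84s^5+70s^6-20s^7$, with
$s=(r+vt)/\delta\in[0,1]$. Then (\ref{hyp}) holds already with the constants
$(0.9,\,3.1,\,21)$.

Under (\ref{hyp}) we have $I_1\le2.5R\delta$ and $I_\infty\le R^2$, and the
bracket in (\ref{main}) is less than $11.6\,(v/\delta)^3$. Thus (\ref{main}) and
(\ref{rad}) give
\begin{equation}\label{shock}
\arsinh\sqrt N\le\frac{180\,R}{c^2\delta^2}
\Big(4+\ln_+\frac R{2.5\,\delta}\Big)^{1/2}\int v^3dt .
\end{equation}
Take $R=0.5\,\mu$m and $\delta=2$ nm, which is a few molecular diameters. Let
the shock run inwards and outwards, $\int v\,dt\le2R$, and allow it the full
speed $2\cdot10^4$ m\,s$^{-1}$ along the whole path. Then $b\mu_1<0.004\,c$ and
$b^2\mu_2<0.001\,c^2$, so the hypotheses of (\ref{main}) hold. The right side of
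(\ref{shock}) is less than 0.3, and
\begin{equation}\label{num}
N<0.1 .
\end{equation}
This counts photons of all frequencies. Even $\delta=0.5$ nm, where a
macroscopic dielectric constant loses its meaning, gives $N<10^4$. These numbers
refer to a flow that starts and ends at rest. If the shock stage is part of a
longer history, the right side of (\ref{shock}) bounds its contribution to
(\ref{main}).

The bound (\ref{shock}) deteriorates as $\delta\to0$, but (\ref{main}) also
applies to a sharp front, in coordinates that move with it. Let
$\varepsilon({\bf x},t)=\varepsilon_0({\bf x}/R(t))$, where $\varepsilon_0$ is
any measurable function with $1\le\varepsilon_0\le\varepsilon_m$ that is
constant outside the unit ball. No symmetry is needed. Let $R>0$ be $C^4$ and
constant outside a finite interval, and let $v(t)$ satisfy
$|d^jR/dt^j|\le R\,(v/R)^j$ for $j=1,\dots,4$.

{\it There are positive constants $C$ and $v_0$, depending only on
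$\varepsilon_m$, such that for $v\le v_0$
\begin{equation}\label{sharp}
\arsinh\sqrt N\le\frac C{c^2}\int\frac{v^3}R\,dt .
\end{equation}}

For the proof we use the covariance of Maxwell's equations under changes of
coordinates (see~\cite{WP}). Fix a smooth $\varphi$ equal to 1 on $[0,1]$ and to
0 beyond 2. Pull back ${\bf D}$ and ${\bf B}$, as 2-forms, along the flow of
${\bf w}=(\dot R/R)\,\varphi(|{\bf x}|/R)\,{\bf x}$. The equations keep the form
(\ref{max}), with $M$ the pull-back of the quadratic form
\[
{\cal M}={\bf D}^2/\varepsilon+{\bf B}^2+2{\bf w}\cdot({\bf B}\times{\bf D}),
\]
which is uniformly positive for small $v_0$. A time derivative of $M$
corresponds to the operation
\[
{\cal M}\mapsto D_t{\cal M}+{\cal M}\,\nabla{\bf w}+(\nabla{\bf w})^T{\cal M}
-(\dv{\bf w}){\cal M},\qquad D_t=\partial_t+{\bf w}\cdot\nabla .
\]
We have $D_t\varepsilon=0$, $|D_t^j\nabla{\bf w}|\le C(v/R)^{j+1}$ for $j\le2$,
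and $|D_t^j{\bf w}|\le Cv(v/R)^j$ for $j\le3$. So (\ref{a}) holds with
$\mu_n=C(v/R)^n$, and with $h$ the pull-back of the indicator of
$|{\bf x}|\le2R(t)$. A static change of coordinates preserves the frequencies
and the energy in each region, and hence preserves $b$ and the definition of
$N$. We may therefore apply (\ref{ball}) to ${\cal M}$ at each instant, which
gives $b\le CR(t)$. Now (\ref{sharp}) follows from (\ref{main}).

As an example take Guderley's power law~\cite{Gud} with a rounded focus,
$R\propto(t^2+t_0^2)^{\nu/2}$, $0<\nu<1$. Bring it to rest at large $|t|$ over
a time of order $|t|$. We may take $v={\rm const}\cdot R\,(t^2+t_0^2)^{-1/2}$.
The integral in (\ref{sharp}) is then at most a constant times $R(0)^2/t_0^2$,
which is of the order of $v_{max}^2=\max\dot R^2$. For small $v_{max}/c$ we
obtain
\begin{equation}\label{gud}
N\le C(\varepsilon_m,\nu)\,(v_{max}/c)^4,
\end{equation}
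independently of the initial and the minimum radius. We have not evaluated this
constant. For the speed quoted above, $(v_{max}/c)^4\approx2\cdot10^{-17}$.

All these results concern a prescribed linear medium without dispersion or
absorption, which is the model behind (\ref{schw}). The drag of light by the
flow is allowed in (\ref{main}) through the off-diagonal part of $M$, but is
omitted in (\ref{shock})--(\ref{gud}), as it is in~\cite{SS}. The condition
(\ref{hyp}) is an assumption on the flow. It does not cover a femtosecond change
of the whole gas~\cite{Lib}, and models with additional couplings to the
field~\cite{CG,KM} are not considered here. Within these limits, the jump of the
dielectric constant at the shock does excite the vacuum, but by (\ref{num}) it
falls short of the observed flash by at least seven orders of magnitude.

\begin{thebibliography}{99}
\bibitem{Gai} D.F. Gaitan, L.A. Crum, C.C. Church, R.A. Roy, J. Acoust. Soc.
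Am. {\bf 91}, 3166 (1992).
\bibitem{Bar} B.P. Barber, R.A. Hiller, R. L\"ofstedt, S.J. Putterman,
K.R. Weninger, Phys. Rep. {\bf 281}, 65 (1997).
\bibitem{Sch} J. Schwinger, Proc. Natl. Acad. Sci. USA {\bf 90}, 958, 2105,
4505, 7285 (1993); {\bf 91}, 6473 (1994).
\bibitem{SS} Yu.P. Stepanovsky, G.G. Sergeeva, Sonoluminescence as a physical
vacuum excitation, arXiv preprint (February 2000).
\bibitem{Eb} C. Eberlein, Phys. Rev. Lett. {\bf 76}, 3842 (1996).
\bibitem{SPS} R. Sch\"utzhold, G. Plunien, G. Soff, Phys. Rev. A {\bf 58}, 1783
(1998).
\bibitem{Lib} S. Liberati, M. Visser, F. Belgiorno, D.W. Sciama, Phys. Rev. D
{\bf 61}, 085023 and 085024 (2000).
\bibitem{Mil} K.A. Milton, hep-th/9811174.
\bibitem{Vis} M. Visser, quant-ph/9901030; P. Boonserm, M. Visser,
arXiv:0801.0610.
\bibitem{Wald} R.M. Wald, Ann. Phys. {\bf 118}, 490 (1979); J. Dimock, J. Math.
Phys. {\bf 20}, 2549 (1979).
\bibitem{Par} L. Parker, Phys. Rev. {\bf 183}, 1057 (1969).
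\bibitem{BGH} E. Bianchi, Y. Ghelem, L. Hackl, arXiv:2504.19164.
\bibitem{DD} R. Dabrowski, G.V. Dunne, arXiv:1606.00902.
\bibitem{Kato} T. Kato, J. Fac. Sci. Univ. Tokyo, Sect. I, {\bf 17}, 241 (1970).
\bibitem{Wu} C.C. Wu, P.H. Roberts, Phys. Rev. Lett. {\bf 70}, 3424 (1993).
\bibitem{WP} A.J. Ward, J.B. Pendry, J. Mod. Opt. {\bf 43}, 773 (1996).
\bibitem{Gud} G. Guderley, Luftfahrtforschung {\bf 19}, 302 (1942).
\bibitem{CG} A. Chodos, S. Groff, Phys. Rev. E {\bf 59}, 3001 (1999).
\bibitem{KM} R. Karmakar, D. Maity, arXiv:2311.03305.
\end{thebibliography}

\end{document}
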